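\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}[thm]
\renewcommand{\thecor}{\thethm\alph{cor}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\problem}[3]{\begin{equation}\label{#1}
\begin{tabular}[t]{@{}l@{\ }p{10.3cm}@{}}given:&#2\\ find:&#3\end{tabular}
\end{equation}}
\begin{document}

\begin{center}
{\LARGE\bf Cohomology and integer multiflows in\\[2mm] Eulerian directed planar graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small {\bf Abstract.}
We prove that the integer multiflow problem in directed planar graphs is NP-complete for three commodities, even under the Euler condition. Its complexity for a fixed number of commodities was left open by Naves and Seb\H{o}. The problem stays hard if all terminals lie on the outer boundary and the demand arcs can be added without destroying planarity.

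For terminals on the outer boundary we determine the complexity of every arrangement of the demands. Associate with a demand $(s,t)$ the boundary interval running clockwise from $s$ to $t$. If among any three of these intervals one contains another, the problem is solvable in polynomial time. For every other arrangement it is NP-complete.

Both halves use face potentials, resembling Schrijver's translation of routing problems into cohomology problems on the dual graph, here over a free abelian group.
}

\section{Introduction}

This paper determines the complexity of the following problem, the {\em Eulerian multiflow problem for directed planar graphs}, for each fixed number $k$ of commodities:
\problem{main}
{a planar directed graph $D=(V,A)$, pairs $(s_1,t_1),\ldots,(s_k,t_k)$ of distinct vertices, and integers $d_1,\ldots,d_k\geq 0$ satisfying the Euler condition;}
{pairwise arc-disjoint directed paths in $D$, of which $d_i$ run from $s_i$ to $t_i$ ($i=1,\ldots,k$).}
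The {\em Euler condition} says that for each vertex $v$
\begin{equation}\label{euler}
\deg^{\rm out}(v)-\deg^{\rm in}(v)=\sum_{i:\,s_i=v}d_i-\sum_{i:\,t_i=v}d_i .
\end{equation}
The $s_i$ and $t_i$ are the {\em terminals}, and the arcs $(s_i,t_i)$ form the {\em demand graph} $H$. We show that (\ref{main}) is NP-complete for each $k\geq 3$. This holds even if all terminals are on the outer boundary and $D+H$ is planar.

For $k\leq 2$ the problem reduces to one maximum flow computation, without any use of planarity (Nash-Williams; see \cite{book}). For $k=3$ it is NP-complete if planarity is dropped (Vygen \cite{vygen}). If instead the Euler condition is dropped, it is NP-complete for $k=2$ (Naves \cite{naves2}, sharpening Schw\"arzler \cite{schw}). It is also NP-complete if $k$ is part of the input (Marx \cite{marx}). The case of a planar graph with the Euler condition and fixed $k$ is among those left open in the survey of Naves and Seb\H{o} \cite{ns}, and it is singled out by Naves \cite{naves1}. We settle it for directed graphs.

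The closest known results are positive. Problem (\ref{main}) is solvable in polynomial time if $D$ is acyclic and $k$ is fixed (Naves \cite{naves1}), and if $D$ is acyclic and the terminals are on the outer boundary (Nagamochi and Ibaraki \cite{ni}). The same holds if $d_1+\cdots+d_k$ is fixed, even without planarity (Cavallaro, Kawarabayashi, and Kreutzer \cite{ckk}). For undirected Eulerian instances, the cut condition is sufficient if the terminals are on the outer boundary (Okamura and Seymour \cite{os}), and also if the supply and demand graphs together are planar (Seymour \cite{seymour}). Our instances meet both of these last hypotheses. For recent work on cut conditions in directed graphs, see \cite{dsw}.

Our use of face potentials has a parallel in Schrijver's work \cite{source} on vertex-disjoint paths. There a system of paths is recorded as a group-valued function on the arcs. It is then sought as a potential on the faces, whose difference across each arc must lie in a given set. This {\em cohomology feasibility problem} is solvable in polynomial time if the group is a graph group and the sets are `closed', essentially because one can then work with extreme potentials.

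For three commodities the group is $\Z^3$. By the Euler condition, the second coordinate of the potential is determined by the other two. The admissible differences of those two are $(0,0)$, $(1,0)$, and $(0,1)$, a set that would be closed if $(1,1)$ were added. Both sides of this observation have a counterpart in our proof. A comparison with extreme potentials determines these two coordinates on a grid of faces, and so confines the paths to rows and columns. The absence of $(1,1)$ is then exploited by a gadget with four vertices, and this gives the clauses. The layout, with rows for variables and columns for clauses, follows \cite{schw,naves2}.

Potentials also give a matching positive result, and with it a complete classification for terminals on the outer boundary. Order the demands $(s,t)$ by inclusion of the clockwise boundary intervals from $s$ to $t$. If this partial order has width at most two, the problem is solvable in polynomial time. Each arrangement of larger width is NP-complete (Theorem \ref{class}).

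\section{Directed graphs in a disc}

A {\em disc graph} is a directed graph $D=(V,A)$, possibly with parallel arcs, drawn without crossings in a closed disc so that only vertices lie on the boundary circle. These vertices are {\em outer}, and the others are {\em inner}. The {\em faces} are the components of the open disc minus the drawing. For an arc $a$, let $l(a)$ and $r(a)$ be the faces at its two sides, where $l(a)$ is at the left of the page when $a$ points down the page.

Call $\phi:A\to\Z^k$ {\em conservative} if, at each inner vertex, its sum over the entering arcs equals its sum over the leaving arcs. A {\em potential} for $\phi$ is a function $f=(f_1,\ldots,f_k)$ from the faces to $\Z^k$ such that
\begin{equation}\label{pot}
f(r(a))-f(l(a))=\phi(a)\quad\text{for each arc }a.
\end{equation}
The following is standard (cf.\ Hassin \cite{hassin} for $k=1$).

\begin{prop}\label{ppot}
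A function is conservative if and only if it has a potential. The potential is unique up to an additive constant.
\end{prop}

\begin{proof}
Summing (\ref{pot}) around an inner vertex gives sufficiency. Conversely, let $\phi$ be conservative, and consider a closed curve in the open disc that avoids the vertices. The signed sum of $\phi$ over the arcs it crosses is an integer combination of the net outflows of the inner vertices, and hence is 0. So $f$ is well defined by summing $\phi$ along curves from a fixed face. Uniqueness is immediate from (\ref{pot}).
\end{proof}

Identify the {\em colours} $1,2,3$ with the unit vectors of $\Z^3$. A {\em colouring} is a conservative function whose values are colours.

Call an instance of (\ref{main}) with $k=3$ {\em tight} if $D$ is a disc graph such that:
\begin{itemize}
\item[(i)] the outer vertices are the terminals, and these are six distinct vertices;
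\item[(ii)] $s_i$ has outdegree $d_i$ and indegree 0, and $t_i$ has indegree $d_i$ and outdegree 0;
\item[(iii)] each inner vertex has indegree 2 and outdegree 2.
\end{itemize}
A tight instance satisfies the Euler condition.

\begin{prop}\label{pcol}
A tight instance has a solution if and only if it has a colouring in which the arcs at $s_i$ and at $t_i$ have colour $i$ $(i=1,2,3)$.
\end{prop}

\begin{proof}
Given a solution, give colour $i$ to the arcs of the $s_i-t_i$ paths. This colours all arcs at the terminals as required. The remaining arcs have indegree equal to outdegree at each vertex, and we give them colour 2. Conversely, in a colouring as described, the arcs of colour $i$ form an $s_i-t_i$ flow of value $d_i$, and so contain $d_i$ arc-disjoint $s_i-t_i$ paths.
\end{proof}

\section{Networks}

\subsection{Gates}

Draw vertical {\em tracks} $1,\ldots,w$ from the top to the bottom of a rectangle, numbered from left to right and directed downwards. Their ends are outer vertices. A {\em network} arises by inserting {\em gates} of the following two kinds, one below the other.

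The gate $X_h$ leads tracks $h$ and $h+1$ through one common vertex. The gate $Y_h$ has four vertices $\lambda,\alpha,\rho,\omega$ and the five arcs
\[
(\alpha,\lambda),\quad(\alpha,\rho),\quad(\lambda,\omega),\quad(\rho,\omega),\quad(\omega,\alpha).
\]
Tracks $h,h+1,h+2$ enter it at $\lambda,\alpha,\rho$ and leave it from $\lambda,\omega,\rho$, respectively. A network is a disc graph in which each inner vertex has indegree 2 and outdegree 2.

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(90,48)(0,-10)
\put(14,16){\circle*{1.6}}
\put(4,26){\vector(1,-1){9.3}}\put(24,26){\vector(-1,-1){9.3}}
\put(14,16){\vector(-1,-1){10}}\put(14,16){\vector(1,-1){10}}
\put(12.5,-9){$X$}
\put(54,16){\circle*{1.6}}\put(78,16){\circle*{1.6}}
\put(66,28){\circle*{1.6}}\put(66,4){\circle*{1.6}}
\put(54,36){\vector(0,-1){19}}\put(66,36){\vector(0,-1){7}}\put(78,36){\vector(0,-1){19}}
\put(54,16){\vector(0,-1){20}}\put(66,4){\vector(0,-1){8}}\put(78,16){\vector(0,-1){20}}
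\put(66,28){\vector(-1,-1){11.3}}\put(66,28){\vector(1,-1){11.3}}
\put(54,16){\vector(1,-1){11.3}}\put(78,16){\vector(-1,-1){11.3}}
\put(66,4){\vector(0,1){23}}
\put(50,15){$\lambda$}\put(80,15){$\rho$}\put(68,29){$\alpha$}\put(68,1){$\omega$}
\put(64.5,-9){$Y$}
\end{picture}
\end{center}

A {\em level} is a horizontal line that meets no gate. A colouring gives a word of length $w$ on each level. Its letters on the tracks of a gate, just above and just below it, form the {\em input} and the {\em output} of the gate. We normalize potentials to be 0 on the leftmost face. Then, on any level, $f_c(F)$ is the number of letters $c$ to the left of the face $F$. In particular, $f$ is nondecreasing from left to right in each coordinate.

\begin{prop}\label{pgate}
In any colouring, the output of a gate is a rearrangement of its input. Each rearrangement is realized by some colouring of the gate, except that a $Y$-gate cannot reverse a word of three distinct letters.
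\end{prop}

\begin{proof}
The first statement follows by adding up the conservation equations at the vertices of the gate. An $X$-gate clearly realizes both orders.

In a $Y$-gate, the three tracks can be continued along any of the following triples of arc-disjoint paths, given by their vertices:
\[
(\lambda,\ \alpha\lambda\omega,\ \rho),\qquad
(\lambda\omega,\ \alpha\lambda,\ \rho),\qquad
(\lambda\omega\alpha\rho,\ \alpha\lambda,\ \rho\omega).
\]
In the first two cases the unused arcs form the circuit $\alpha\rho\omega\alpha$, which can be given any one colour. These triples and their mirror images realize all permutations of the tracks other than the reversal. If a word has a repeated letter, each rearrangement of it is produced by such a permutation.

Finally, suppose that three distinct letters are reversed. Then the gate contains a $\lambda-\rho$ path in one colour and a $\rho-\lambda$ path in another. This is impossible, since both paths must use the arc $(\omega,\alpha)$.
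\end{proof}

So we can describe a colouring of a network by its words on the successive levels.

\subsection{Extreme potentials}

The next proposition is the zero-one principle for sorting networks (cf.\ Knuth \cite{knuth}), phrased for potentials.

\begin{prop}\label{pext}
Consider a network with $X$-gates only. Let $g$ be the potential of a colouring in which each gate changes $12$ to $21$ or $23$ to $32$. Let $f$ be the potential of any colouring.
\begin{itemize}
\item[\rm(i)] If the two colourings have the same top word, then $f_1\geq g_1$ and $f_3\leq g_3$.
\item[\rm(ii)] If they have the same bottom word, then $f_1\leq g_1$ and $f_3\geq g_3$.
\end{itemize}
\end{prop}

\begin{proof}
Let $L,R,T,B$ be the faces to the left of, to the right of, above, and below the vertex of a gate.

For (i), apply induction from the top down. The only face that is new below the gate is $B$. As the output under $g$ is $21$ or $32$, we have $g_1(B)=g_1(L)$ and $g_3(B)=g_3(R)$. Hence
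\[
f_1(B)\geq f_1(L)\geq g_1(L)=g_1(B),\qquad f_3(B)\leq f_3(R)\leq g_3(R)=g_3(B).
\]

For (ii), apply induction from the bottom up. As the input under $g$ is $12$ or $23$, we have $g_1(T)=g_1(R)$ and $g_3(T)=g_3(L)$. Hence
\[
f_1(T)\leq f_1(R)\leq g_1(R)=g_1(T),\qquad f_3(T)\geq f_3(L)\geq g_3(L)=g_3(T).\qedhere
\]
\end{proof}

\subsection{Cells}

A {\em cell} is one of the following networks with four tracks, where the gates are listed from top to bottom:
\begin{equation}
N:=X_2X_1X_3X_2,\qquad P:=Y_2X_1X_2,\qquad Q:=X_2X_3Y_1.
\end{equation}
Define {\em row words} and {\em column words}, each with a {\em state}, by:
\begin{equation}\label{state}
\begin{array}{lcc}
&\text{state }0&\text{state }1\\
\text{row word}&21&12\\
\text{column word}&32&23
\end{array}
\end{equation}
Say that a cell {\em allows} $(x,y)\to(x',y')$ if it has a colouring with the following words. The top word is the row word of state $x$ followed by the column word of state $y$. The bottom word is the column word of state $y'$ followed by the row word of state $x'$. So the row and the column change places, with colour 1 moving to the right and colour 3 to the left.

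\begin{prop}\label{psound}
If a cell allows $(x,y)\to(x',y')$, then $x'\geq x$. If moreover $y=1$ and $y'=0$, then either the cell is $P$ and $x'=1$, or the cell is $Q$ and $x=0$.
\end{prop}

\begin{proof}
Each level has exactly one letter 1 and one letter 3, and a letter can move only within the tracks of a gate. If $x=1$, the letter 1 starts on track 1. Following the gates in order, we see in each of the three cells that it cannot get beyond track 3. So $x'=1$.

Now let $y=1$ and $y'=0$. Thus the letter 3 goes from track 4 to track 1. In $N$ this is impossible, since it stays on track 4 until after the gate $X_1$.

Suppose the cell is $P$ and $x'=0$. Then $x=0$, so the top word is $2123$ and the bottom word is $3221$. Directly below $Y_2$, the letter 1 must already be on track 4, and the letter 3 must be on track 2. So $Y_2$ changes $123$ to $321$, contradicting Proposition \ref{pgate}.

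Suppose the cell is $Q$ and $x=1$. Then $x'=1$, so the top word is $1223$ and the bottom word is $3212$. Directly above $Y_1$, the letter 1 is still on track 1, and the letter 3 must be on track 3. So $Y_1$ changes $123$ to $321$, again a contradiction.
\end{proof}

Call a cell {\em active} for $x$ if it is $P$ and $x=1$, or if it is $Q$ and $x=0$.

\begin{prop}\label{pcompl}
Let $x,y\in\{0,1\}$. A cell that is active for $x$ allows $(x,y)\to(x,0)$. Any other cell allows $(x,y)\to(x,y)$.
\end{prop}

\begin{proof}
In $N$, interchange the two letters at every gate. For $P$ and $Q$, take the following words on the four levels:
\[
\begin{array}{c|c|c}
(x,y)&P=Y_2X_1X_2&Q=X_2X_3Y_1\\ \hline
(0,0)&2132,\ 2321,\ 3221,\ 3221&2132,\ 2312,\ 2321,\ 3221\\
(0,1)&2123,\ 2231,\ 2231,\ 2321&2123,\ 2213,\ 2231,\ 3221\\
(1,0)&1232,\ 1322,\ 3122,\ 3212&1232,\ 1322,\ 1322,\ 3212\\
(1,1)&1223,\ 1322,\ 3122,\ 3212&1223,\ 1223,\ 1232,\ 2312
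\end{array}
\]
Each step is permitted by Proposition \ref{pgate}.
\end{proof}

\section{Three commodities}

\subsection{The construction}

We reduce from the {\em set splitting problem}, which is NP-complete (Lov\'asz \cite{lovasz}):
\problem{split}
{subsets $S_1,\ldots,S_m$ of $\{1,\ldots,n\}$, each of size at least 2;}
{a set $Z\subseteq\{1,\ldots,n\}$ such that $S_j\cap Z\neq\emptyset$ and $S_j\setminus Z\neq\emptyset$ for each $j$.}
Put $q:=2m$. We build a network with $2n+2q$ tracks, in three parts.

{\em The upper part.} Transform $1^n2^{n+q}3^q$ into $(12)^n(23)^q$ by a series of interchanges of adjacent letters, each changing $12$ to $21$ or $23$ to $32$. Insert an $X$-gate for each interchange.

{\em The middle part.} Group the first $2n$ tracks into {\em rows} $1,\ldots,n$ and the last $2q$ tracks into {\em columns} $1,\ldots,q$, each consisting of two adjacent tracks. Begin with an $X$-gate on each row. Next, for $j=1,\ldots,q$, move column $j$ to the left past rows $n,\ldots,1$ in turn. To move it past row $i$, insert a cell, called cell $(i,j)$, on the four tracks that they occupy. Below this cell, the left two of these tracks are column $j$ and the right two are row $i$. We take:
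\begin{equation}
\text{cell }(i,j):=\begin{cases}
P&\text{if $j\leq m$ and $i\in S_j$,}\\
Q&\text{if $j>m$ and $i\in S_{j-m}$,}\\
N&\text{otherwise.}
\end{cases}
\end{equation}
End with another $X$-gate on each row.

{\em The lower part.} Transform $(32)^q(12)^n$ into $3^q2^{n+q}1^n$, again by interchanges changing $12$ to $21$ or $23$ to $32$, and insert an $X$-gate for each.

The interchanges define the {\em standard} colourings of the upper and the lower part. The network has $O((n+m)^2)$ vertices.

Put $d_1:=n$, $d_2:=n+q$, and $d_3:=q$. Identify the top ends of the first $d_1$, the next $d_2$, and the last $d_3$ tracks to vertices $s_1$, $s_2$, and $s_3$. Identify the bottom ends of the first $d_3$, the next $d_2$, and the last $d_1$ tracks to vertices $t_3$, $t_2$, and $t_1$. This gives a tight instance. By Proposition \ref{pcol}, it has a solution if and only if the network has a colouring with top word $1^n2^{n+q}3^q$ and bottom word $3^q2^{n+q}1^n$. Call such a colouring {\em feasible}.

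\subsection{The potential of a feasible colouring}

For $0\leq i\leq n$ and $0\leq j\leq q$, let $F_{i,j}$ be the face of the middle part that has exactly rows $1,\ldots,i$ and columns $1,\ldots,j$ to its left. These faces form a grid. Cell $(i,j)$ has $F_{i-1,j-1}$ to its left, $F_{i,j}$ to its right, $F_{i,j-1}$ above it, and $F_{i-1,j}$ below it. Row $i$ separates $F_{i-1,j}$ from $F_{i,j}$, and column $j$ separates $F_{i,j-1}$ from $F_{i,j}$.

\begin{prop}\label{ppin}
In a feasible colouring, on each level of the middle part that is not inside a cell, each row carries a row word and each column carries a column word. Each column has state $1$ at the top of the middle part and state $0$ at its bottom.
\end{prop}

\begin{proof}
Let $f$ be the potential. Proposition \ref{pext}(i), applied to the upper part and its standard colouring, gives
\[
f_1(F_{i,0})\geq i,\qquad f_3(F_{n,j})\leq j.
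\]
Proposition \ref{pext}(ii), applied to the lower part, gives
\[
f_1(F_{i,q})\leq i,\qquad f_3(F_{0,j})\geq j.
\]
Since $f$ is nondecreasing from left to right, $f(F_{i,j})$ is nondecreasing both in $i$ and in $j$. Therefore
\begin{equation}\label{pinned}
f_1(F_{i,j})=i\quad\text{and}\quad f_3(F_{i,j})=j\quad\text{for all }i,j.
\end{equation}
So across a row, $f_1$ increases by 1 and $f_3$ does not change. Hence its two arcs have colours 1 and 2. Similarly, the two arcs of a column have colours 2 and 3.

Consider the face between the two tracks of column $j$ at the top of the middle part. The standard colouring of the upper part has third coordinate $j-1$ there. So $f_3\leq j-1$ on this face, and by (\ref{pinned}) the column word is $23$. On the corresponding face at the bottom, the standard colouring of the lower part has third coordinate $j$. So $f_3\geq j$ there, and the column word is $32$.
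\end{proof}

\subsection{NP-completeness}

\begin{thm}\label{hard}
It is NP-complete to decide whether a tight instance with terminals in the clockwise order $s_1,s_2,s_3,t_1,t_2,t_3$ has a solution.
\end{thm}

\begin{proof}
The problem belongs to NP, and the instance constructed above has this order. We show that it has a feasible colouring if and only if (\ref{split}) has a solution.

Let a feasible colouring be given. By Proposition \ref{ppin}, the states of the rows and columns are defined above and below each cell. Let $x_{i,j}$ be the state of row $i$ directly below cell $(i,j)$. By Proposition \ref{psound},
\[
x_{i,1}\leq x_{i,2}\leq\cdots\leq x_{i,q}.
\]
Put $Z:=\{i\mid x_{i,m}=1\}$. Each column $j$ starts in state 1 and ends in state 0, so its state drops from 1 to 0 in some cell $(i,j)$. Apply Proposition \ref{psound} to that cell. If $j\leq m$, the cell is $P$ and $x_{i,j}=1$. Hence $i\in S_j\cap Z$. If $j>m$, the cell is $Q$ and $x_{i,j-1}=0$. Hence $i\in S_{j-m}\setminus Z$. So $Z$ solves (\ref{split}).

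Conversely, let $Z$ solve (\ref{split}). Put $x_i:=1$ if $i\in Z$, and $x_i:=0$ otherwise. Give the upper part its standard colouring, and use the first $X$-gate on row $i$ to bring this row into state $x_i$. Colour the cells in order, as in Proposition \ref{pcompl}. Then row $i$ keeps state $x_i$ throughout. By the choice of $Z$, each column $j$ has a cell $(i,j)$ that is active for $x_i$. So each column ends in state 0. Use the last $X$-gate on each row to restore the word $12$. We have now reached $(32)^q(12)^n$, and the standard colouring of the lower part completes a feasible colouring.
\end{proof}

\begin{rem}
Each of these instances has a half-integer solution, that is, a solution after all arcs and demands are doubled. To see this, keep the standard colourings of the upper and lower parts, and let each row carry the average of its two row words. In each cell, take the average of two colourings from Proposition \ref{pcompl}, one with $x=0$ and one with $x=1$. Choose their column states so as to have the average $\bar y\in\{1,\frac12,0\}$ that arrives from above. If the cell is $P$ or $Q$ and $\bar y>0$, give column state 1 to the colouring for which the cell is active. Then $\bar y$ drops by $\frac12$. As $|S_j|\geq 2$, each column ends with $\bar y=0$.
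\end{rem}

\section{Other demand graphs}

\subsection{Patterns}

A {\em pattern} is a directed graph $H$, without loops or parallel arcs, whose vertices are points on a circle. An {\em instance with pattern} $H$ is an instance of (\ref{main}) with demand graph $H$, in which $D$ is a disc graph whose outer vertices are the vertices of $H$, in the same cyclic order. Recall that demands may be 0.

For an arc $b=(s,t)$ of $H$, let $I(b)$ be the closed interval of the circle running clockwise from $s$ to $t$. Inclusion of these intervals is a partial order on the arcs of $H$. The {\em width} of $H$ is the largest number of pairwise incomparable arcs.

\subsection{Nested demands}

For a set $K$ of commodities, call $A'\subseteq A$ a {\em $K$-flow} if (\ref{euler}) holds with the degrees counted in $A'$ and the sums restricted to $i\in K$.

\begin{prop}\label{pchain}
Let the intervals of the commodities in $K$ form a chain. Then in any $K$-flow one can find, in polynomial time, arc-disjoint paths meeting the demands of all commodities in $K$.
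\end{prop}

\begin{proof}
List the required pairs, with multiplicities, as $(u_1,v_1),\ldots,(u_M,v_M)$, in order of decreasing intervals. Then $u_1,\ldots,u_M,v_M,\ldots,v_1$ occur in clockwise order, consecutive terms possibly being equal. Enlarge the disc, and add arcs $(u'_h,u_h)$ and $(v_h,v'_h)$, where $u'_1,\ldots,u'_M,v'_M,\ldots,v'_1$ are distinct points in clockwise order on the new boundary. All old vertices are now inner.

Let $\phi$ be 1 on the $K$-flow and on the new arcs, and 0 elsewhere. Then $\phi$ is conservative, so it has an integer potential $f$. Along the new boundary we may assume that $f$ takes the values $0,1,\ldots,M,\ldots,1,0$. For $h=1,\ldots,M$ put
\[
A_h:=\{a\mid f(l(a))=h-1,\ f(r(a))=h\}.
\]
These sets are disjoint, and $\phi$ is 1 on each of them. Since $\phi$ takes only the values 0 and 1, the indicator function of $\{F\mid f(F)\geq h\}$ is a potential for the indicator function of $A_h$. So the latter is conservative, by Proposition \ref{ppot}. The only new arcs in $A_h$ are $(u'_h,u_h)$ and $(v_h,v'_h)$. Hence $A_h$ contains a directed $u_h-v_h$ path.
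\end{proof}

\subsection{Moving the terminals}

\begin{prop}\label{pswap}
Let $t_i$ and $s_j$, with $i\neq j$, be consecutive on the boundary of a tight instance. Then one can construct in polynomial time an equivalent tight instance in which they have changed places.
\end{prop}

\begin{proof}
Enlarge the disc and pull $t_i$ and $s_j$ past each other outside the old disc, so that each arc entering $t_i$ crosses each arc leaving $s_j$ once. Move the other terminals straight out to the new boundary. Make each crossing a vertex, and let $W$ be the set of new vertices. The new instance is tight.

We apply Proposition \ref{pcol}. A colouring of the old instance extends, by continuing both colours straight through the crossings.

Conversely, consider a colouring of the new instance as in that proposition. The set $W$ is entered by the $d_j$ arcs leaving $s_j$, which have colour $j$, and by $d_i$ other arcs. It is left by the $d_i$ arcs entering $t_i$, which have colour $i$, and by $d_j$ other arcs. By conservation of colour $i$, the other entering arcs all have colour $i$. By conservation of colour $j$, the other leaving arcs all have colour $j$. So we obtain a colouring of the old instance as required.
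\end{proof}

We can also identify such a pair $t_i,s_j$ to one vertex. All arcs leaving that vertex are needed as first arcs of the paths of commodity $j$. So no path passes through it, and the instance remains equivalent.

\subsection{The classification}

\begin{thm}\label{class}
Problem {\rm(\ref{main})} is solvable in polynomial time for instances whose pattern has width at most $2$, even if the pattern is part of the input. For each fixed pattern of width at least $3$ it is NP-complete.
\end{thm}

\begin{proof}
I. Let the width be at most 2. We may assume $d_1+\cdots+d_k\leq|A|$, since otherwise there is no solution. By Dilworth's theorem \cite{dilworth}, the commodities can be split into two chains $K$ and $K'$. We find these by 2-colouring the graph of incomparable pairs.

Look for a $K$-flow $A'$ with a maximum flow algorithm. If there is none, the instance has no solution. If there is one, then $A\setminus A'$ is a $K'$-flow by the Euler condition (this step is Nash-Williams' argument). Applying Proposition \ref{pchain} to $A'$ and to $A\setminus A'$ gives a solution.

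II. Let $(s_1,t_1),(s_2,t_2),(s_3,t_3)$ be pairwise incomparable arcs of the pattern. Give the other arcs demand 0, and let the other vertices of the pattern be isolated in $D$. Intervals with a common first point, or a common last point, are comparable. So the $s_i$ are distinct, and so are the $t_i$.

Write the circle as $\mathbb{R}/\Z$, increasing clockwise, and choose indices and real representatives with $s_1<s_2<s_3<s_1+1$ and $s_i<t_i<s_i+1$. As no interval contains another, we have
\begin{equation}\label{region}
t_1<t_2<t_3<t_1+1,\qquad s_i<t_i<s_i+1\quad(i=1,2,3).
\end{equation}
If some $t_i$ coincides on the circle with some $s_j$, move $t_i$ slightly. We identify the two again at the end.

Keeping the $s_i$ fixed, the order in Theorem \ref{hard} is obtained by placing $t_1<t_2<t_3$ between $s_3$ and $s_1+1$. This placement also satisfies (\ref{region}). Move the $t_i$ linearly from there to their required positions. Since (\ref{region}) defines a convex set, no two of the $t_i$ meet, and $t_i$ never meets $s_i$. So the cyclic order changes only by some $t_i$ passing some $s_j$ with $j\neq i$, and this happens at most six times. Simultaneous passages involve disjoint pairs and can be treated one after the other. Hence Theorem \ref{hard} and Proposition \ref{pswap} give NP-completeness.
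\end{proof}

\subsection{Applications}

The simplest pattern of width 3 is a directed triangle.

\begin{cor}\label{triangle}
Problem {\rm(\ref{main})} is NP-complete for each fixed $k\geq 3$, even if $D+H$ is planar and all terminals are on the outer boundary of $D$.
\end{cor}

\begin{proof}
Take the pattern with vertices $a,b,c$ in clockwise order and arcs $(a,b)$, $(b,c)$, $(c,a)$. It has width 3, and its arcs can be drawn outside the disc without crossings. For $k>3$, add $k-3$ isolated arcs outside the disc, each serving a demand of 1.
\end{proof}

\begin{cor}
Let $D$ be a directed planar graph in which each vertex has indegree equal to outdegree, let $a,b,c$ be vertices on its outer boundary, and let $d$ be an integer. It is NP-complete to decide whether $D$ has $2d$ arc-disjoint paths, $d$ from $a$ to $b$ and $d$ from $b$ to $c$.
\end{cor}

\begin{proof}
Take the instances that the proof of Theorem \ref{class} gives for the triangle. In these, the outdegree of each terminal equals the demand starting there. So adding an arc $(s_i,t_i)$ along the boundary and raising $d_i$ by 1 gives an equivalent instance. In this way we make all three demands equal to the same number $d$. By (\ref{euler}), each vertex then has indegree equal to outdegree. Once the first two commodities are routed, the remaining arcs form a $c-a$ flow of value $d$. So the third commodity can be omitted.
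\end{proof}

We also obtain a classification by the demand graph alone, with no condition on the position of the terminals. Its positive half is known (cf.\ Frank \cite{frank}).

\begin{cor}
Fix a demand graph $H$. If $H$ has three arcs with distinct tails and distinct heads, then problem {\rm(\ref{main})} is NP-complete. Otherwise it is solvable in polynomial time.
\end{cor}

\begin{proof}
Suppose that there are no three such arcs. By K\H{o}nig's matching theorem, the commodities split into two sets $K,K'$, each having a common source or a common sink. A flow for such a set decomposes into the required paths and circuits. So part I of the proof of Theorem \ref{class} applies, without Proposition \ref{pchain}.

Three such arcs form vertex-disjoint directed paths, or a directed triangle, or two opposite arcs $(a,b),(b,a)$ together with a disjoint arc $(s,t)$. In the first two cases, place the vertices of each component consecutively and clockwise on a circle. The three intervals then have disjoint interiors. In the last case, use the clockwise order $a,t,b,s$. In each case the three arcs are pairwise incomparable, and Theorem \ref{class} applies.
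\end{proof}

\subsection{Free groups and remaining cases}

The hardness depends on paths being able to cross. Call an inner vertex of a tight instance {\em alternating} if entering and leaving arcs alternate around it. Two paths cannot cross at such a vertex. If all inner vertices are alternating, the potentials can be taken in a free group instead of $\Z^3$, and there the admissible sets are closed.

More generally, suppose that all but $g$ inner vertices are alternating. Then the line digraph of $D$ can be drawn on a sphere with $g$ handles, with all arcs at the terminals represented on one face. As in the proof of Proposition \ref{pchain}, we may prescribe that the arcs leaving $s_i$ are joined to the arcs entering $t_i$ in nested order. Schrijver \cite{source} gives a polynomial-time algorithm for vertex-disjoint directed paths on a fixed compact orientable surface, with the terminals on a fixed number of faces. So these instances are solvable in polynomial time for each fixed $g$.

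In our reduction all three demands are unbounded, whereas the problem is tractable if all three are bounded \cite{ckk}. We do not know its complexity if one or two of them are bounded.

{\small
\begin{thebibliography}{99}
\bibitem{ckk} D. Cavallaro, K. Kawarabayashi, S. Kreutzer, Edge-disjoint paths in Eulerian digraphs, in: {\em Proceedings of the 56th Annual ACM Symposium on Theory of Computing}, 2024, pp.~704--715.

\bibitem{dsw} S. Debgupta, M. Skutella, P. Warode, Cut conditions, integrality, and obstructions for directed multiflows, arXiv:2611.12330, 2026.

\bibitem{dilworth} R.P. Dilworth, A decomposition theorem for partially ordered sets, {\em Annals of Mathematics} 51 (1950) 161--166.

\bibitem{frank} A. Frank, On connectivity properties of Eulerian digraphs, {\em Annals of Discrete Mathematics} 41 (1989) 179--194.

\bibitem{hassin} R. Hassin, Maximum flow in $(s,t)$ planar networks, {\em Information Processing Letters} 13 (1981) 107.

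\bibitem{knuth} D.E. Knuth, {\em The Art of Computer Programming, Volume 3: Sorting and Searching}, Addison-Wesley, Reading, Massachusetts, 1973.

\bibitem{lovasz} L. Lov\'asz, Coverings and colorings of hypergraphs, in: {\em Proceedings of the Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing}, Utilitas Mathematica, Winnipeg, 1973, pp.~3--12.

\bibitem{marx} D. Marx, Eulerian disjoint paths problem in grid graphs is NP-complete, {\em Discrete Applied Mathematics} 143 (2004) 336--341.

\bibitem{ni} H. Nagamochi, T. Ibaraki, Multicommodity flows in certain planar directed networks, {\em Discrete Applied Mathematics} 27 (1990) 125--145.

\bibitem{naves1} G. Naves, On disjoint paths in acyclic planar graphs, arXiv:1008.3652, 2010.

\bibitem{naves2} G. Naves, The hardness of routing two pairs on one face, {\em Mathematical Programming} 131 (2012) 49--69.

\bibitem{ns} G. Naves, A. Seb\H{o}, Multiflow feasibility: an annotated tableau, in: {\em Research Trends in Combinatorial Optimization} (W. Cook, L. Lov\'asz, J. Vygen, eds.), Springer, Berlin, 2009, pp.~261--283.

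\bibitem{os} H. Okamura, P.D. Seymour, Multicommodity flows in planar graphs, {\em Journal of Combinatorial Theory, Series B} 31 (1981) 75--81.

\bibitem{book} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003, Part VII.

\bibitem{source} A. Schrijver, Free partially commutative groups, cohomology, and paths and circuits in directed graphs on surfaces, arXiv preprint, November 2012.

\bibitem{schw} W. Schw\"arzler, On the complexity of the planar edge-disjoint paths problem with terminals on the outer boundary, {\em Combinatorica} 29 (2009) 121--126.

\bibitem{seymour} P.D. Seymour, On odd cuts and plane multicommodity flows, {\em Proceedings of the London Mathematical Society} (3) 42 (1981) 178--192.

\bibitem{vygen} J. Vygen, NP-completeness of some edge-disjoint paths problems, {\em Discrete Applied Mathematics} 61 (1995) 83--90.
\end{thebibliography}
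}

\end{document}
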